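\documentclass{amsart}

\subjclass[2020]{68Q17, 68Q25, 08B10}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=3.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PEqn}{\mathrm{PEqn}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\AIP}{\mathrm{AIP}}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\rA}{\mathbb{A}}
\newcommand{\rB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}

\title[Short Proofs for Promise Systems of Equations]{Short Proofs of the Dichotomies for Promise Systems of Equations over Magmas with Identity and over Algebras in Congruence Modular Varieties}
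\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{promise constraint satisfaction, equations, selection function, magma, commutator}

\begin{document}

\begin{abstract}
For finite algebras $\A$ and $\B$ with a homomorphism $\A\to\B$, the problem $\PEqn(\A,\B)$ is to tell systems of equations that are solvable in $\A$ from those that are unsolvable in $\B$. Extending work of Larrauri, Mottet, and \v{Z}ivn\'y on monoids, Jamesson proved a $\mathbf{P}$ versus $\mathbf{NP}$-hard dichotomy for this problem when $\A$ has a binary polynomial operation with an identity, and another when $\A$ lies in a congruence modular variety. We give short proofs of both dichotomies, with the same tractability criteria and with additional relations allowed in the first. Each hardness proof uses a single selection function, and neither depends on the other. For magmas, the only result from semigroup theory that we need is that every element of a finite monoid has an idempotent power.
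\end{abstract}

\maketitle

\section{Introduction}

Every constraint satisfaction problem (CSP) over a finite template is in $\mathbf{P}$ or is $\mathbf{NP}$-complete, by the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}. For promise constraint satisfaction problems (PCSPs) \cite{BG}, in which each constraint has a strong and a weak form, classifications are available only for particular families.

Systems of equations supply such families. Without a promise, they were classified over groups by Goldmann and Russell \cite{GR}, over monoids by Kl\'ima, Tesson, and Th\'erien \cite{KTT}, and over algebras in congruence modular varieties by Mayr \cite{Mayr}. Larrauri and \v{Z}ivn\'y \cite{LZ} settled the promise version over monoids, and Larrauri, Mottet, and \v{Z}ivn\'y \cite{LMZ} allowed additional relations. Jamesson \cite{J} then dropped associativity and also treated congruence modular varieties. The purpose of this paper is to give simpler proofs of Jamesson's theorems.

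We use the terminology of \cite{BS} and write $[n]=\{1,\dots,n\}$. Finite algebras and structures have finite signatures, and functions act on tuples coordinatewise.

\begin{definition}
A \emph{template} is a pair $(\rA,\rB)$ of finite relational structures of one signature with a homomorphism $\rA\to\rB$. In $\PCSP(\rA,\rB)$ we are given a finite structure of that signature. We must accept if it has a homomorphism to $\rA$ and reject if it has none to $\rB$.
\end{definition}

\begin{definition}
Let $\A$ and $\B$ be finite algebras with a homomorphism $\A\to\B$. In $\PEqn(\A,\B)$ we are given a finite system of term equations. We must accept if it is solvable in $\A$ and reject if it is unsolvable in $\B$.

A \emph{template over $(\A,\B)$} is a template $(\rA,\rB)$ with universes $A$ and $B$ that has, for each operation symbol $f$, a relation symbol interpreted by the graphs of $f^\A$ and $f^\B$. Any other relations are called \emph{additional}.
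\end{definition}

If there are no additional relations, then $\PCSP(\rA,\rB)$ is polynomial-time equivalent to $\PEqn(\A,\B)$, and we identify the two problems. Indeed, every constraint is an equation. Conversely, a system of equations becomes a set of constraints once we introduce a variable for each subterm and identify the two sides of each equation (cf.\ \cite{LaroseZadori}).

A finite commutative monoid is \emph{regular} if each element $y$ lies in a subgroup, and then $y^{-1}$ denotes its inverse in such a subgroup. For a relation $U$ on this monoid, $[U]$ is the closure of $U$ under
\[ m(x,y,z)=xy^{-1}z. \]
A binary polynomial operation $\cdot$ of $\A$ passes to every homomorphic image $\psi(\A)$ by the rule $\psi(x)\cdot\psi(y)=\psi(x\cdot y)$. We can now state the main theorem. The algorithms $\BLP+\AIP$ and $\AIP$ are recalled in Section \ref{sec:pol}.

\begin{theorem}[{\cite[Theorems 8.8 and 8.9]{J}}]\label{thm:magma}
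Let $(\rA,\rB)$ be a template over finite algebras $(\A,\B)$. Suppose that $\A$ has a binary polynomial operation $\cdot$ with a two-sided identity $e\in A$. If some homomorphism $\psi\colon\rA\to\rB$ satisfies
\begin{enumerate}
\item[(1)] $(\psi(A);\cdot)$ is a commutative regular monoid,
\item[(2)] $m$ is a polymorphism of the algebra $\psi(\A)$, and
\item[(3)] $[\psi(R^\rA)]\subseteq R^\rB$ for every additional relation $R$,
\end{enumerate}
then $\BLP+\AIP$ solves $\PCSP(\rA,\rB)$ in polynomial time. If there is no such $\psi$, then $\PCSP(\rA,\rB)$ is $\mathbf{NP}$-hard. In particular, $\PEqn(\A,\B)$ is classified by (1) and (2).
\end{theorem}

In \cite{J} the relations are combined into their direct product. For nonempty relations this leaves the polymorphisms unchanged, so our proof applies to that formulation as it stands.

\begin{theorem}[{\cite[Theorem 9.2]{J}}]\label{thm:cm}
Let $\A\to\B$ be finite algebras, with $\A$ in a congruence modular variety. If some homomorphism $\A\to\B$ has abelian image, then $\AIP$ solves $\PEqn(\A,\B)$ in polynomial time. If none does, then $\PEqn(\A,\B)$ is $\mathbf{NP}$-hard.
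\end{theorem}

\begin{theorem}[{\cite[Theorem 1.11]{J}}]\label{thm:meta}
Given the operation tables of $\A$ and $\B$ as in Theorem \ref{thm:cm}, one can decide in quasi-polynomial time which case of that theorem holds.
\end{theorem}

The substance of these results is hardness, which is proved by selecting boundedly many coordinates of each polymorphism in a way compatible with minors. Building on \cite{LZ,LMZ}, the proof of Theorem \ref{thm:magma} in \cite{J} sorts the polymorphisms into three classes and constructs a different selection function for each. One class requires the theory of monoidal minions from \cite{LZ}. Another requires a calculus of cosets and group elements from \cite{LMZ}. Theorem \ref{thm:cm} is then reduced to Theorem \ref{thm:magma} through solvable quotients and Mal'cev algebras, using a fourth selection function.

Two observations let us avoid these steps. First, a polymorphism has only finitely many possible images on the relations of the template, so we need only compare it with minors that have \emph{the same images}. Second, each of these images is a product of sets, one for each coordinate, and a set that occurs often in the product has an idempotent power that stabilizes the image. Selecting the coordinates that are not central or do not stabilize the images handles all three classes at once. For Theorem \ref{thm:cm} it is enough to select the coordinates that are not central in the sense of the commutator.

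Several ingredients are not ours. Factoring a polymorphism into unary maps and counting repeated factors comes from \cite{LZ,LMZ} and, without associativity, from \cite{J}. Our use of powers of sets is closest to \cite[Lemma 5.5]{LMZ}. Bounding a selection by a number of congruences appears in \cite[Lemma 9.1]{J}. The tractability proofs are those of \cite{LZ,LMZ,J}, and the algorithm for Theorem \ref{thm:meta} is Mayr's \cite{Mayr}, as adapted in \cite{J}; we include them for completeness. We quote without proof only the general results on PCSPs in Section \ref{sec:pol} and, for Theorems \ref{thm:cm} and \ref{thm:meta}, the textbook facts on commutators in Section \ref{sec:cm}.

\section{Polymorphisms and hardness from minors}\label{sec:pol}

\begin{definition}
An $n$-ary \emph{polymorphism} of a template $(\rA,\rB)$ is a homomorphism $p\colon\rA^n\to\rB$, where $n\geq1$. The set of all polymorphisms is $\Pol(\rA,\rB)$. For $\pi\colon[n]\to[n']$, the \emph{minor} $p^{(\pi)}$ is the polymorphism
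\[ p^{(\pi)}(x_1,\dots,x_{n'})=p(x_{\pi(1)},\dots,x_{\pi(n)}). \]
We write $p_\Delta$ for the homomorphism $x\mapsto p(x,\dots,x)$ from $\rA$ to $\rB$.
\end{definition}

The polymorphisms of a template over $(\A,\B)$ are the homomorphisms $\A^n\to\B$ that preserve the additional relations. A \emph{polymorphism of an algebra} $\C$ is a homomorphism $\C^n\to\C$.

The algorithm $\AIP$ solves the affine integer relaxation of an instance, and $\BLP+\AIP$ combines this with the basic linear programming relaxation. Both run in polynomial time. Call a function of odd arity \emph{$2$-block symmetric} if it is invariant under the permutations of its coordinates that preserve parity. Call it \emph{alternating} if, in addition, its value at $(x_1,\dots,x_{2n-1},y,y)$ never depends on $y$.

\begin{proposition}[{\cite[Theorem 5.1]{BGWZ}, \cite[Theorem 7.19]{BBKO}}]\label{prop:algorithms}
If a template has $2$-block symmetric polymorphisms of all odd arities, then $\BLP+\AIP$ solves its PCSP. If it has alternating polymorphisms of all odd arities, then $\AIP$ does.
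\end{proposition}

A \emph{chain of minors} of length $\ell$ is a sequence $f_0,\dots,f_\ell$ of polymorphisms together with maps $\pi_1,\dots,\pi_\ell$ such that $f_i=f_{i-1}^{(\pi_i)}$. For $i<j$, put $\pi_{i,j}=\pi_j\circ\dots\circ\pi_{i+1}$, so that $f_j=f_i^{(\pi_{i,j})}$.

\begin{proposition}[{\cite[Corollary 4.2]{BWZ}}]\label{prop:chains}
Let $(\rA,\rB)$ be a template and let $K,\ell$ be positive integers. Suppose each polymorphism $p$ is assigned a set $I(p)\subseteq[\ar(p)]$ of size at most $K$, and every chain of minors of length $\ell$ has indices $i<j$ with $\pi_{i,j}(I(f_i))\cap I(f_j)\neq\emptyset$. Then $\PCSP(\rA,\rB)$ is $\mathbf{NP}$-hard.
\end{proposition}

Such a map $I$ is called a \emph{selection function}. We need only the following consequence. It is a special case of the criterion from \cite{BBKO} on which the hardness proofs in \cite{LMZ,J} also rest.

\begin{corollary}\label{cor:selection}
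Let $(\rA,\rB)$ be a template. Suppose each polymorphism $p$ is assigned a color from a fixed finite set, and a set $I(p)\subseteq[\ar(p)]$, such that
\begin{enumerate}
\item[(S1)] $|I(p)|$ is bounded independently of $p$,
\item[(S2)] $I(p^{(\pi)})\subseteq\pi(I(p))$ whenever $p$ and $p^{(\pi)}$ have the same color, and
\item[(S3)] $I(p)$ is never empty.
\end{enumerate}
Then $\PCSP(\rA,\rB)$ is $\mathbf{NP}$-hard.
\end{corollary}

\begin{proof}
Let $\ell$ be the number of colors. A chain of length $\ell$ contains $f_i$ and $f_j$ of the same color with $i<j$, and then $\pi_{i,j}(I(f_i))\cap I(f_j)=I(f_j)\neq\emptyset$.
\end{proof}

\section{Background on magmas and monoids}

A \emph{magma} is a set with a binary operation. The following notion is classical (cf.\ \cite{Bruck}).

\begin{definition}
The \emph{center} of a magma $C$ with identity $1$ is the set $Z$ of all $z\in C$ such that
\[ z(xy)=(zx)y=x(zy)\qquad\text{for all }x,y\in C. \]
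\end{definition}

\begin{lemma}\label{lem:center}
The center is a commutative monoid.
\end{lemma}

\begin{proof}
Clearly $1\in Z$. Let $z,w\in Z$. The element $(zw)(xy)=z(w(xy))$ equals both
\[ z((wx)y)=(z(wx))y=((zw)x)y \qquad\text{and}\qquad z(x(wy))=x(z(wy))=x((zw)y), \]
so $zw\in Z$. The first defining equation gives associativity. The second, with $y=1$, gives commutativity.
\end{proof}

For $X,Y\subseteq C^k$ put $XY=\{xy:x\in X,\ y\in Y\}$. By Lemma \ref{lem:center}, the subsets of $Z^k$ form a commutative monoid with identity $\{(1,\dots,1)\}$. We write $X^{(N)}$ for the $N$th power of $X$ in this monoid, and we read an empty product as the identity. The definition of the center also gives $X(YS)=(XY)S$ for $X,Y\subseteq Z^k$ and $S\subseteq C^k$.

\begin{lemma}\label{lem:idempotent}
In a monoid with at most $s$ elements, $x^{s!}$ is idempotent for every $x$.
\end{lemma}

\begin{proof}
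We have $x^a=x^{a+b}$ for some $a,b\in[s]$, and $s!$ is a multiple of $b$ that is at least $a$.
\end{proof}

\section{Tractability results}

In this section and the next we work under the hypotheses of Theorem \ref{thm:magma}.

\begin{lemma}\label{lem:graphs}
Let $\psi\colon\rA\to\rB$ be a homomorphism satisfying (1). Then (2) and (3) together are equivalent to
\begin{equation}\label{eq:star}
[\psi(R^\rA)]\subseteq R^\rB\qquad\text{for every relation symbol $R$ of the template.}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ name the graph of a $k$-ary operation $f$. Then $\psi(R^\rA)=R^\rB\cap\psi(A)^{k+1}$ is the graph of $f^{\psi(\A)}$. So the inclusion for $R$ says that this graph is closed under $m$, that is, that $m$ commutes with $f^{\psi(\A)}$.
\end{proof}

\begin{proposition}\label{prop:tractable}
If some homomorphism $\psi\colon\rA\to\rB$ satisfies (1)--(3), then $\BLP+\AIP$ solves $\PCSP(\rA,\rB)$.
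\end{proposition}

\begin{proof}
The function
\[ (x_1,\dots,x_{2n+1})\mapsto\psi(x_1)\psi(x_2)^{-1}\psi(x_3)\cdots\psi(x_{2n})^{-1}\psi(x_{2n+1}) \]
is $2$-block symmetric by (1). It is computed by applying $\psi$ and then applying $m$ repeatedly, so it is a polymorphism by \eqref{eq:star}. Now use Proposition \ref{prop:algorithms}.
\end{proof}

\section{Hardness results}

Write $x\cdot y=t^\A(x,y,c_1,\dots,c_d)$ for a term $t$ and constants $c_1,\dots,c_d\in A$. Let $p\in\Pol(\rA,\rB)$ be $n$-ary, and let $C=p(A^n)$. For $u,v\in C$ put
\[ u\cdot v=t^\B(u,v,p_\Delta(c_1),\dots,p_\Delta(c_d)). \]
Since $p$ preserves $t$, we have $p(x\cdot y)=p(x)\cdot p(y)$ for all $x,y\in A^n$. Thus $C$ is a magma with identity $1=p_\Delta(e)$. On $p_\Delta(A)$ its multiplication is the one in Theorem \ref{thm:magma}. Let $Z$ be the center of $C$.

For $i\in[n]$ let $p_i(a)=p(e,\dots,e,a,e,\dots,e)$, with $a$ in position $i$. Each $p_i$ is a magma homomorphism $A\to C$ with $p_i(e)=1$. Every $x\in A^n$ is the product, in any order and with any bracketing, of the $n$ tuples that keep one entry of $x$ and have $e$ elsewhere. Applying $p$ gives
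\begin{equation}\label{eq:factor}
p(x_1,\dots,x_n)=p_1(x_1)\cdots p_n(x_n),\quad\text{in any order and with any bracketing.}\tag{F}
\end{equation}

\begin{lemma}\label{lem:twins}
If $p_i=p_j$ for some $j\neq i$, then $p_i(A)\subseteq Z$.
\end{lemma}

\begin{proof}
We have $p_i(x_i)p_j(x_j)=p_j(x_ix_j)$. So by \eqref{eq:factor}, replacing the entries $x_i,x_j$ of $x$ by $e,x_ix_j$ does not change $p(x)$. Hence any two elements of $C$ can be written as $p(x)$ and $p(y)$ with $x_i=y_i=e$. If $u\in A^n$ equals $e$ outside position $i$, then $u(xy)=(ux)y=x(uy)$ holds in every coordinate. Applying $p$ shows that $p(u)\in Z$.
\end{proof}

Let $\cR$ consist of the relations of $\rA$, the unary relation $A$, and the unary relations $\{a\}$ for $a\in A$. For $R\in\cR$ put
\[ R_p=\{p(x_1,\dots,x_n):x_1,\dots,x_n\in R\}. \]
By \eqref{eq:factor}, we have $R_p=p_1(R)\cdots p_n(R)$, again in any order and with any bracketing.

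The \emph{color} of $p$ is the family $(R_p)_{R\in\cR}$. There are finitely many colors. Since $A_p=C$ and $\{a\}_p=\{p_\Delta(a)\}$, the color determines the magma $C$ and hence its center.

Let $r$ be the largest arity in $\cR$, and put $N=(2^{|B|^r})!$. Then $N\geq2$, and by Lemma \ref{lem:idempotent} the set $X^{(N)}$ is idempotent whenever $X\subseteq Z^k$ with $k\leq r$.

\begin{definition}\label{def:good}
A coordinate $i$ of $p$ is \emph{good} if
\[ p_i(A)\subseteq Z\qquad\text{and}\qquad p_i(R)^{(N)}R_p\subseteq R_p\ \text{ for all }R\in\cR. \]
Let $I(p)$ be the set of coordinates of $p$ that are not good.
\end{definition}

Both conditions pass to products and to subsets. More precisely, let $J$ be a set of good coordinates and let $R\in\cR$ be $k$-ary. Then
\begin{equation}\label{eq:product}
X\subseteq\prod_{i\in J}p_i(R)\quad\Longrightarrow\quad X\subseteq Z^k\ \text{ and }\ X^{(N)}R_p\subseteq R_p.\tag{P}
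\end{equation}
Indeed, $Z$ is a commutative monoid, so $X^{(N)}\subseteq\prod_{i\in J}p_i(R)^{(N)}$, and we may multiply $R_p$ by these factors one at a time.

The next three lemmas correspond to (S1), (S2), and (S3).

\begin{lemma}\label{lem:bounded}
$|I(p)|<N|B|^{|A|}$.
\end{lemma}

\begin{proof}
There are $|B|^{|A|}$ functions $A\to B$, so it suffices to show that $i$ is good whenever $p_i$ occurs at least $N$ times among $p_1,\dots,p_n$. In that case $p_i(A)\subseteq Z$ by Lemma \ref{lem:twins}. For $R\in\cR$, let $E$ be the idempotent $p_i(R)^{(N)}$. Then $R_p=ET$, where $T$ is the product of the remaining $n-N$ factors of $R_p$. Hence $ER_p=(EE)T=ET=R_p$.
\end{proof}

\begin{lemma}\label{lem:minors}
If $q=p^{(\pi)}$ has the same color as $p$, then $I(q)\subseteq\pi(I(p))$.
\end{lemma}

\begin{proof}
Let $j$ be a coordinate of $q$ outside $\pi(I(p))$, so that $J=\pi^{-1}(j)$ consists of good coordinates of $p$. By \eqref{eq:factor} we have $q_j(a)=\prod_{i\in J}p_i(a)$ for all $a\in A$, so \eqref{eq:product} applies to $X=q_j(R)$ for every $R\in\cR$. Since $q$ has the same magma as $p$ and $R_q=R_p$, this says that $j$ is good for $q$.
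\end{proof}

\begin{lemma}\label{lem:nonempty}
If $I(p)=\emptyset$, then $\psi=p_\Delta$ satisfies (1)--(3).
\end{lemma}

\begin{proof}
Apply \eqref{eq:product} with $J=[n]$ and $X=R_p$. The case $R=A$ gives $C\subseteq Z$, so $C$ is a commutative monoid. For every $R\in\cR$ we get
\[ (R_p)^{(N+1)}\subseteq R_p. \]
The case $R=\{a\}$ gives $\psi(a)^{N+1}=\psi(a)$. So the powers of any $y\in\psi(A)$ form a group, in which $y^{-1}=y^{N-1}$. This proves (1).

Now let $R$ be a $k$-ary relation of $\rA$. Since $m(x,y,z)=xy^{N-1}z$ is a product of $N+1$ factors, $R_p\cap\psi(A)^k$ is closed under $m$. This set contains $\psi(R)$, so $[\psi(R)]\subseteq R_p$. As $p$ is a polymorphism, $R_p$ lies in the corresponding relation of $\rB$. Thus \eqref{eq:star} holds, and Lemma \ref{lem:graphs} gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:magma}]
If some homomorphism satisfies (1)--(3), apply Proposition \ref{prop:tractable}. If none does, then Lemmas \ref{lem:bounded}, \ref{lem:minors}, and \ref{lem:nonempty} verify the hypotheses of Corollary \ref{cor:selection}.
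\end{proof}

\section{Congruence modular varieties}\label{sec:cm}

Let $\alpha,\beta$ be congruences of an algebra $\D$. Let $M(\alpha,\beta)\leq\D^4$ be generated by the tuples $(a,a,a',a')$ with $(a,a')\in\alpha$ and $(b,b',b,b')$ with $(b,b')\in\beta$. The \emph{commutator} $[\alpha,\beta]$ is the least congruence $\delta$ such that
\[ (x,y,z,w)\in M(\alpha,\beta)\ \text{ and }\ (x,y)\in\delta\quad\Longrightarrow\quad(z,w)\in\delta. \]
We write $0$ and $1$ for the least and greatest congruences. The algebra $\D$ is \emph{abelian} if $[1,1]=0$. It follows from the definition that subalgebras of abelian algebras are abelian.

\begin{proposition}[{\cite[Propositions 3.4, 4.3, 4.4, 5.7 and Corollary 5.9]{FM}}]\label{prop:commutator}
The following hold for every algebra $\D$ in a congruence modular variety.
\begin{enumerate}
\item[(a)] The commutator is symmetric, monotone, and distributes over joins, and $[\alpha,\beta]\leq\alpha\wedge\beta$.
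\item[(b)] Let $f\colon\D\to\C$ be a surjective homomorphism, and let $f(\alpha)$ denote the congruence of $\C$ generated by the image of $\alpha$. Then $f([\alpha,\beta])=[f(\alpha),f(\beta)]$.
\item[(c)] If $\D$ is abelian, then there is an abelian group $(D;+)$ such that $x-y+z$ is both a term operation and a polymorphism of $\D$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
Suppose that $\psi\colon\A\to\B$ has abelian image. By (c), the maps
\[ (x_1,\dots,x_{2n+1})\mapsto\psi(x_1)-\psi(x_2)+\dots-\psi(x_{2n})+\psi(x_{2n+1}) \]
are homomorphisms $\A^{2n+1}\to\B$. They are alternating, so Proposition \ref{prop:algorithms} applies.

Now suppose that no homomorphism $\A\to\B$ has abelian image. Color each homomorphism $p\colon\A^n\to\B$ by its image $\C=p(\A^n)$, which lies in the variety generated by $\A$. Let $\eta_i$ be the congruence of $\A^n$ that relates tuples agreeing outside position $i$. Let $\alpha_i=p(\eta_i)$, a congruence of $\C$, and define
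\[ I(p)=\{i\in[n]:[\alpha_i,1]\neq0\}. \]
Any two tuples are connected by changing one entry at a time, so $\bigvee_i\alpha_i=1$. For $i\neq j$ we have $[\eta_i,\eta_j]\leq\eta_i\wedge\eta_j=0$, so $[\alpha_i,\alpha_j]=0$ by (b). We check the hypotheses of Corollary \ref{cor:selection}, using (a) throughout.

(S1) If $\alpha_i=\alpha_j$ for some $j\neq i$, then $[\alpha_i,\alpha_i]=[\alpha_i,\alpha_j]=0$. Hence $[\alpha_i,1]=\bigvee_k[\alpha_i,\alpha_k]=0$. So the congruences $\alpha_i$ with $i\in I(p)$ are distinct, and $|I(p)|\leq2^{|B|^2}$.

(S2) Let $q=p^{(\pi)}$ also have image $\C$, and let $\beta_j$ be the congruence of $\C$ attached to coordinate $j$ of $q$. Changing argument $j$ of $q$ changes only the arguments of $p$ in $\pi^{-1}(j)$. Therefore
\[ \beta_j\leq\bigvee_{i\in\pi^{-1}(j)}\alpha_i,\qquad\text{and so}\qquad[\beta_j,1]\leq\bigvee_{i\in\pi^{-1}(j)}[\alpha_i,1]. \]
Thus $j\in I(q)$ implies $j\in\pi(I(p))$.

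(S3) If $I(p)=\emptyset$, then $[1,1]=\bigvee_i[\alpha_i,1]=0$. So $\C$ is abelian, and so is its subalgebra $p_\Delta(\A)$, contrary to our assumption.
\end{proof}

\begin{remark}
Adding constants to an algebra changes neither its congruences nor its commutators. Hence the proof also works if we assume only that the expansion of $\A$ by all constants lies in a congruence modular variety: name $(a,\dots,a)$ in $\A^n$ and $p_\Delta(a)$ in $\C$ by the constant for $a$. This covers algebras with a Mal'cev polynomial operation, which are the subject of \cite[Theorem 8.13]{J}.
\end{remark}

\section{Metaproblem results}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
By Proposition \ref{prop:commutator}(b), a homomorphism from $\A$ has abelian image exactly when its kernel contains $[1,1]$. So $\D=\A/[1,1]$ is abelian, and we must decide whether there is a homomorphism $\D\to\B$. We compute $\D$ in polynomial time by generating $M(1,1)\leq\A^4$ and then closing $0$ under congruence generation and the implication that defines the commutator.

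By Proposition \ref{prop:commutator}(c), every nonempty subuniverse of $\D$ is a coset of a subgroup of $(D;+)$. Choose $u_1,u_2,\ldots\in D$ successively, each outside the subuniverse generated by its predecessors, until they generate $\D$. Each choice after the first at least doubles that subuniverse, so we obtain generators $u_1,\dots,u_k$ with $k\leq1+\log_2|A|$.

An assignment $u_i\mapsto v_i\in B$ extends to a homomorphism if and only if the pairs $(u_i,v_i)$ generate the graph of a function in $\D\times\B$. This can be tested in polynomial time, and there are at most $|B|^{1+\log_2|A|}$ assignments to test.
\end{proof}

\end{document}
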